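# One swap per block: a short proof of the unbounded benefit of encoder cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noorzad, Effros and Langberg showed that, for a large class of $k$-user multiple access channels, the sum-capacity has infinite slope in the output rate of a cooperation facilitator. We give a short proof. Once per block, the facilitator tells one encoder whether to swap the two halves of its block. The result is an ordinary multiple access channel, so the classical coding theorem applies. The proof covers all $k$, discrete and continuous alphabets, cost constraints, and arbitrarily small positive input links. It gives an explicit square-root gain using only one output link. We also correct an identity used in the original statement, which can fail under general cost constraints.

## 1. The theorem and its history

### Setting

Logarithms are to base 2. A memoryless $k$-user multiple access channel (MAC) $W$ assigns an output law $W_x$ to each input $x=(x_1,\dots,x_k)$. The alphabets are finite, countable or Euclidean, and $W_x$ has a jointly measurable mass function or density $w(y|x)$.

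User $i$ has a cost function $b_i\ge0$, and each of its codewords must have average cost at most $B_i$ per symbol. An input law is *admissible* if $\mathbb E\,b_i(X_i)\le B_i$ for all $i$. For an input law $R$, write $RW$ for the output law and $I(R)$ for the input–output mutual information.

Before transmission, encoder $i$ may send $nC_{\rm in}^i$ bits to a *cooperation facilitator* (CF) and receive $nC_{\rm out}^i$ bits back, where $n$ is the blocklength. The model of [1] allows several rounds; we use one. Let $C_{\rm sum}(\mathbf C_{\rm in},\mathbf C_{\rm out})$ be the sum-capacity under average error probability.

The class $\mathcal C^*$ of [1] consists of the channels for which there exist

- a law $P=P_1\otimes\dots\otimes P_k$ that maximizes $I$ among admissible product laws, and
- an admissible law $\tilde P\ll P$ such that

$$I(\tilde P)+D(\tilde PW\,\|\,PW)>I(P).\tag{1}$$

In [1], $\tilde P\ll P$ is phrased as inclusion of the supports of mass functions or densities. The strict inequality (1) forces $I(P)<\infty$.

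**Theorem A** ([1, Theorem 3]). *Let $W\in\mathcal C^*$, with $P$ as above, and let $\mathbf C_{\rm in},\mathbf v\in\mathbb R_{>0}^k$. Then*

$$\lim_{h\downarrow0}\frac{C_{\rm sum}(\mathbf C_{\rm in},h\mathbf v)-I(P)}{h}=\infty .$$

Just before this theorem, [1] identifies $I(P)$ with $C_{\rm sum}(\mathbf C_{\rm in},\mathbf 0)$, and so states the limit as a directional derivative. That identity holds without cost constraints and for the Gaussian MAC. Section 3 shows that for general costs both the identity and the derivative formulation can fail, and gives a repair. We prove Theorem A as displayed for every channel in $\mathcal C^*$.

### Previous work

The two-user case appeared in [2]. The proof for $k$ users in [1] first establishes a Marton-type inner bound. This takes a multivariate covering lemma, a large-deviation estimate, and error events indexed by pairs of subsets of users. The proof then extracts a sum-rate using submodularity, derivatives of entropies and the inverse function theorem, with a separate reduction for inactive users. I know of no different proof at this level of generality.

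Later work treats two users with finite alphabets:

- Noorzad, Effros and Langberg [3, Lemma 1] reduce small input links to large ones by time sharing.
- Noorzad, Langberg and Effros [4] strengthen the infinite slope to a gain of order $\sqrt h$.
- Kosut, Effros and Langberg [5] let a CF that knows both messages choose the best of $K$ random codeword pairs. By a finite-blocklength analysis, they show that even one bit from the CF is worth order $\sqrt n$ message bits.

I borrow the time sharing from [3]. From [5] I borrow the score $d$ below and the idea of choosing the candidate with the higher score. A CF bit that selects between two versions of a codeword also appears, for a specially constructed network, in [6]. Absorbing part of the encoder into the channel goes back to Shannon [7].

### What is new

Let $P$ be an admissible product law with $C:=I(P)<\infty$. Put

$$Q=PW,\qquad d(x)=D(W_x\|Q),$$

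so that $d\ge0$ and $\mathbb E_P\,d=C$. For independent $X,X'\sim P$, define

$$\Delta_j=d(X)+d(X')-d(X'_j,X_{-j})-d(X_j,X'_{-j}),\qquad \delta_j=\mathbb E|\Delta_j|\le 4C.$$

Here $X_{-j}$ denotes the coordinates other than $j$.

**Theorem 1.**

**(a)** *Suppose $\delta_j>0$ and $\mathbf C_{\rm in}\in\mathbb R^k_{>0}$. Put $\mu=\min\{\tfrac12,\ \min_i C_{\rm in}^i/(C+\delta_j)\}$. If $0<h\le\min\{\mu,C_{\rm out}^j\}$, then*

$$C_{\rm sum}(\mathbf C_{\rm in},\mathbf C_{\rm out})\ \ge\ C+\frac{\delta_j}{8}\sqrt{\mu h}-h .$$

**(b)** *If $P$ is as in the definition of $\mathcal C^*$, then $\delta_j>0$ for some $j$.*

Theorem A follows at once: take $j$ from (b), and apply (a) with $hv_j$ in place of $h$.

Two choices make the proof short. First, the CF acts on blocks of *fixed* length and an ordinary code runs across the blocks, so no coding theorem for cooperating encoders is needed. Second, the CF only *rearranges* one user's symbols, so costs are preserved exactly.

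Theorem 1 is also stronger than Theorem A. It gives an explicit square-root gain for every $k$, and all output links but one may have capacity zero. It does not need the bounded densities or exponential moments assumed in the lemmas of [1].

## 2. Proof of Theorem 1

We use three textbook facts from information theory. The first is that divergence is lower semicontinuous under convergence in total variation. The second is the identity

$$\mathbb E_{X\sim R}\,D(W_X\|Q')=I(R)+D(RW\|Q'),\tag{2}$$

valid in $[0,\infty]$ for every channel, input law $R$ and output law $Q'$. See [8] for both. The third is the direct part of the ordinary MAC coding theorem [9]. The Appendix includes its standard proof for our alphabets and costs.

**Coding theorem.** *Let $P$ be an admissible product law for a MAC, and let $0\le r<I(P)<\infty$. Then there are codes without cooperation, one for each blocklength, that have sum-rate $r$, satisfy the cost constraints, and have error probability tending to $0$.*

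### Part (a)

Write $\delta=\delta_j$.

**Step 1: the swap channel.** Fix $m\ge1$. For a block $u=(u^1,\dots,u^{2m})$ of input vectors, define the score

$$s(u)=\sum_{t=1}^{2m}d(u^t)=D\big(W_{u^1}\otimes\dots\otimes W_{u^{2m}}\,\big\|\,Q^{\otimes 2m}\big).$$

Let $\tau u$ be the block obtained by exchanging user $j$'s symbols at times $t$ and $t+m$, for every $t\le m$. Put $\phi(u)=\tau u$ if $s(\tau u)>s(u)$, and $\phi(u)=u$ otherwise.

Let $V$ be the $k$-user MAC that takes a block $u$ as input and sends $\phi(u)$ through $2m$ uses of $W$. Feed it $U\sim P^{\otimes2m}$, and call the output $Y$. The $k$ users' inputs to $V$ are independent, and $\tau U$ has the same law as $U$. Identity (2), applied to $V$, reads

$$\mathbb E\,s(\phi(U))=I(U;Y)+D(P_Y\|Q^{\otimes 2m}).\tag{3}$$

*The divergence in (3) is at most one bit.* For every measurable set $A$,

$$\Pr\{\phi(U)\in A\}\le\Pr\{U\in A\}+\Pr\{\tau U\in A\}=2P^{\otimes 2m}(A).$$

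Passing through the channel gives $P_Y\le2Q^{\otimes 2m}$, so $D(P_Y\|Q^{\otimes 2m})\le1$.

*The score gains order $\sqrt m$.* Since $\max(a,b)=\frac12(a+b)+\frac12|a-b|$,

$$\mathbb E\,s(\phi(U))=2mC+\tfrac12\,\mathbb E|Z_1+\dots+Z_m|,\tag{4}$$

where $Z_t$ is the contribution of times $t$ and $t+m$ to $s(U)-s(\tau U)$. The $Z_t$ are independent copies of $\Delta_j$. They are symmetric, because exchanging $X_j$ and $X_j'$ negates $\Delta_j$. Hence $\sum_t Z_t$ has the law of $\sum_t\varepsilon_t|Z_t|$, where the $\varepsilon_t$ are fair signs, independent of each other and of the $Z_t$.

Put $S=\sum_t\varepsilon_t$, so that $\mathbb ES^2=m$ and $\mathbb ES^4\le3m^2$. Jensen's inequality conditional on the signs, followed by Hölder's inequality, gives

$$\mathbb E\Big|\sum_t Z_t\Big|\ \ge\ \delta\,\mathbb E|S|\ \ge\ \delta\,\frac{(\mathbb ES^2)^{3/2}}{(\mathbb ES^4)^{1/2}}\ \ge\ \frac{\delta\sqrt m}{2}.$$

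By (3) and (4), $I(U;Y)$ is finite and

$$\frac{I(U;Y)}{2m}\ \ge\ C+\gamma,\qquad\text{where }\ \gamma=\frac{\delta}{8\sqrt m}-\frac1{2m}.\tag{5}$$

**Step 2: the CF implements $V$.** Choose $m=\lceil\mu/(2h)\rceil$. Since $h\le\mu$, we have $\mu/(2h)\le m\le\mu/h$, and therefore

$$\mu\gamma\ge\frac\delta8\sqrt{\mu h}-h.$$

It suffices to show $C_{\rm sum}\ge C+\mu\gamma$. If $\gamma\le0$, this is the coding theorem for $W$, so assume $\gamma>0$.

Fix $\theta\in(0,1)$. For blocklength $n$, put $N=\lfloor\mu n/(2m)\rfloor$. Give $V$ the summed costs and the budgets $2mB_i$. By (5), the coding theorem supplies two ordinary codes with vanishing error probability:

- a code for $V$ of length $N$ and sum-rate $2m\theta(C+\gamma)$;
- a code for $W$ of length $n-2mN$ and sum-rate $\theta C$.

Each user holds one message for each code. User $i$ sends its first message to the CF. This takes at most

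$$2mN(C+\gamma)\le\mu n(C+\delta)\le nC_{\rm in}^i$$

bits. The CF now knows all $k$ codewords of the first code. For each of the $N$ blocks, it tells encoder $j$ whether $\phi$ swaps that block. This takes $N\le nh\le nC^j_{\rm out}$ bits.

The users transmit their first codewords, with encoder $j$ making the indicated swaps, and then their second codewords. Swapping does not change the cost of a codeword. The first $2mN$ uses of $W$ are exactly $N$ independent uses of $V$, so both decoders work unchanged. The total sum-rate tends to $\theta(C+\mu\gamma)$. Let $\theta\uparrow1$. ∎

### Part (b)

Suppose that every $\delta_j$ is zero. We show that $d$ is then a sum of one-variable functions, and that this contradicts the optimality of $P$.

Let $E_j$ be the operator that averages over $x_j\sim P_j$, and put $d_j(x_j)=\mathbb E\,d(x_j,X_{-j})\ge0$. Averaging the identity $\Delta_j=0$ over $X'$ gives

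$$d-E_jd=d_j-C\qquad P\text{-a.e.}$$

Apply $E_1\cdots E_{j-1}$, which leaves the right side unchanged, and sum over $j$. The left sides telescope, so

$$d(x)-C=\sum_{j=1}^k\big(d_j(x_j)-C\big)\qquad P\text{-a.e.}\tag{6}$$

Since $\tilde P\ll P$, this also holds $\tilde P$-a.e. By (1) and (2), $\mathbb E_{\tilde P}\,d>C$. Hence $\mathbb E_{\tilde P}\,d_j>C$ for some $j$. Let $R$ be the product law obtained from $P$ by replacing $P_j$ with the marginal $\tilde P_j$. Then

$$\mathbb E_R\,d=\mathbb E_{\tilde P}\,d_j>C.$$

The usual saddle-point argument for capacity (see [8]) rules this out. For $0<\lambda<1$, the law $P_\lambda=(1-\lambda)P+\lambda R$ is admissible. It is a product law, because $P$ and $R$ differ in only one factor. With $Q_\lambda=P_\lambda W$, identity (2) gives

$$
\begin{aligned}
I(P_\lambda)&=(1-\lambda)\,\mathbb E_PD(W_X\|Q_\lambda)+\lambda\,\mathbb E_RD(W_X\|Q_\lambda)\\
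&\ge(1-\lambda)I(P)+\lambda\,\mathbb E_RD(W_X\|Q_\lambda).
\end{aligned}\tag{7}
$$

Since $I(P_\lambda)\le I(P)=C$, we get $\mathbb E_RD(W_X\|Q_\lambda)\le C$. As $\lambda\downarrow0$, $Q_\lambda\to Q$ in total variation. Lower semicontinuity and Fatou's lemma yield $\mathbb E_R\,d\le C$, a contradiction. ∎

This completes the proofs of Theorem 1 and Theorem A.

**Examples.** For the two-user binary adder channel with uniform inputs, $\delta_1=\frac12$. For the Gaussian MAC with Gaussian inputs, $\Delta_j$ is a positive multiple of $(X_j-X_j')\sum_{i\ne j}(X_i-X_i')$. So $\delta_j>0$ whenever user $j$ and some other user have positive power.

## 3. The baseline under cost constraints

This section is not needed for the proof above. It concerns the identity

$$C_{\rm sum}(\mathbf C_{\rm in},\mathbf 0)=\max\{I(P):P\text{ is an admissible product law}\},\tag{8}$$

which [1] uses to state Theorem A as a derivative.

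Without cooperation, the input at each time $t$ has a product law $P^{(t)}$. Fano's inequality bounds the sum-rate by $\frac1n\sum_tI(P^{(t)})+o(1)$. With the coding theorem, this proves (8) when there are no cost constraints. It also proves (8) when the right side is concave in the budgets, as for the Gaussian MAC. In general, however, only the average of the $P^{(t)}$ is admissible, and time sharing can help.

**A counterexample.** Take two users with inputs in $\{0,1,*\}$ and a binary output. The idle symbol $*$ costs $0$, each bit costs $1$, and $B_1=B_2=\frac12$. If exactly one user sends a bit, the output is that bit. Otherwise the output is a fair coin.

If the users are independently active with probabilities $a_1,a_2\le\frac12$, then

$$I\le a_1(1-a_2)+a_2(1-a_1)=\tfrac12-2(\tfrac12-a_1)(\tfrac12-a_2)\le\tfrac12.$$

The full-support laws $P_i=(\frac14,\frac14,\frac12)$ attain $\frac12$. Under $\tilde P$, let one uniformly chosen user send a fair bit while the other is idle. This law is admissible and $I(\tilde P)=1$, so the channel is in $\mathcal C^*$.

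Yet taking turns achieves sum-rate $1$ with no cooperation, and a binary output allows no more. So $C_{\rm sum}$ is identically $1$. Thus (8) fails and the derivative is zero.

**The repair.** It is enough to include time sharing in the hypothesis. With a single time slot, the following proposition is the derivative statement of [1] under (8).

**Proposition 2.** *Let $\pi_a$ be finitely many positive weights summing to $1$. Let $P^a$ be product laws and let $\tilde P^a\ll P^a$, with $\sum_a\pi_aP^a$ and $\sum_a\pi_a\tilde P^a$ both admissible. Suppose that*

$$C_{\rm sum}(\mathbf 0,\mathbf 0)=\sum_a\pi_aI(P^a)<\sum_a\pi_a\big[I(\tilde P^a)+D(\tilde P^aW\|P^aW)\big].$$

*Then for all $\mathbf C_{\rm in},\mathbf v\in\mathbb R^k_{>0}$ there is $c>0$ such that, for all small $h>0$,*

$$C_{\rm sum}(\mathbf C_{\rm in},h\mathbf v)-C_{\rm sum}(\mathbf C_{\rm in},\mathbf 0)\ge c\sqrt h.$$

*Proof.* Write $\bar C=C_{\rm sum}(\mathbf 0,\mathbf 0)=C_{\rm sum}(\mathbf C_{\rm in},\mathbf 0)$, and let $d^a$ and $\delta_j^a$ be the quantities associated with $P^a$.

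Suppose all $\delta^a_j$ vanish. Integrate (6) for $P^a$ against $\tilde P^a$, and average over $a$. This gives one index $j$ with $\sum_a\pi_a\mathbb E_{R^a}d^a>\bar C$, where $R^a$ is $P^a$ with its $j$th factor replaced by $\tilde P_j^a$.

The product laws $P_\lambda^a=(1-\lambda)P^a+\lambda R^a$ have an admissible average. Time sharing among ordinary codes therefore shows $\sum_a\pi_aI(P^a_\lambda)\le\bar C$. Averaging (7) over $a$ and letting $\lambda\downarrow0$ gives $\sum_a\pi_a\mathbb E_{R^a}d^a\le\bar C$, a contradiction.

So some $\delta_j^{a_0}>0$. Divide time into slots of relative lengths $\pi_a$, with budgets $\mathbb E_{P^a}b_i$ in slot $a$. Use Theorem 1(a) in slot $a_0$ and ordinary codes in the other slots. ∎

## Appendix: the ordinary coding theorem

This is the standard successive-decoding argument. Put $I_i=I(X_i;Y|X_1,\dots,X_{i-1})$, so that $\sum_iI_i=I(P)$. Let $\theta=r/I(P)$, and choose $\theta<\alpha<\beta<1$.

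**Codebooks.** Pick a symbol $a_i$ with $b_i(a_i)<B_i$ if one exists. If none exists, admissibility forces $b_i(X_i)=B_i$ almost surely, and we pick $a_i$ with $b_i(a_i)=B_i$. User $i$ draws $\lfloor2^{n\theta I_i}\rfloor$ independent codewords. Each consists of $\lfloor\beta n\rfloor$ i.i.d. symbols from $P_i$, padded to length $n$ with $a_i$. By the law of large numbers, a given codeword violates its cost constraint with probability $o(1)$.

**Decoding.** Let $w_i(y|x_1,\dots,x_i)$ be $w$ averaged over the inputs $i+1,\dots,k$. Decode the users in order. If $I_i=0$, user $i$ has only one codeword. Otherwise, given the codewords already decoded, look for the unique codeword of user $i$ with

$$L_i:=\prod_{t\le\beta n}\frac{w_i(y_t|x_{1t},\dots,x_{it})}{w_{i-1}(y_t|x_{1t},\dots,x_{i-1,t})}>2^{n\alpha I_i}.$$

By considering the first stage that fails, it suffices to bound the error at each stage with the true earlier codewords supplied.

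For the true codeword, $\frac1n\log L_i\to\beta I_i$ in probability, so it passes with probability $1-o(1)$. Any other codeword is independent of the earlier codewords and the output, so its $L_i$ has mean $1$. By Markov's inequality and the union bound, some wrong codeword passes with probability at most $2^{-n(\alpha-\theta)I_i}\to0$.

**Costs.** Let each encoder send $(a_i,\dots,a_i)$ in place of any codeword that violates its constraint, and keep the decoder unchanged. This adds $o(1)$ to the expected error probability. Finally, fix codebooks whose error probability is at most the expectation. ∎
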